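\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\erg}{erg}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[invariant random maximal chains]{Invariant random maximal chains and the ergodic measures of universal minimal flows}
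\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal chain in a compact metric space $X$ is a maximal family of non-empty closed sets that is linearly ordered by inclusion. We prove a de~Finetti-type theorem for random maximal chains whose law is invariant under the topological full group of an arbitrary minimal action on the Cantor set. Almost surely such a chain consists of $X$ and the initial segments of a dense sequence. The law of this sequence is a unique mixture of products $\mu_1\otimes\mu_2\otimes\cdots$ of ergodic measures on $X$.

Melleray recently solved the unique ergodicity problem of Angel, Kechris and Lyons by means of amenable Polish groups $G_d$, $d\geq2$, whose universal minimal flow is the space of maximal chains. He asked whether the ergodic measures that he constructed on this flow are the only ones, and whether the simplex of invariant measures is independent of $d$. We answer both questions affirmatively and classify the ergodic measures up to isomorphism. The representation theorem also holds on closed connected manifolds of dimension at least two. It implies that their groups of volume-preserving homeomorphisms are not amenable in the uniform topology.
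\end{abstract}

\maketitle

\section{introduction}\label{sec:intro}

A random linear order of $\bN=\{1,2,\dots\}$ whose law is invariant under all permutations is distributed like the order of an iid uniform sequence. Glasner and Weiss \cite{gw02} showed that the space of linear orders is the universal minimal flow of the infinite symmetric group, so every minimal flow of that group has exactly one invariant probability measure. Angel, Kechris and Lyons \cite{akl} proved the same for many other groups. They asked whether it holds for every amenable Polish group with a metrizable universal minimal flow. Melleray \cite{mel} has just found counterexamples, and he left open the problem of determining their invariant measures. We solve that problem here, as a special case of a representation theorem for random chains of closed sets.

A \emph{flow} of a topological group $G$ is a continuous action on a non-empty compact Hausdorff space. It is \emph{minimal} if all orbits are dense, and the \emph{universal minimal flow} is the minimal flow that maps equivariantly onto all the others. The group is \emph{amenable} if each of its flows has an invariant probability measure. For a compact metric space $X$ we write $\cK(X)$ for the space of non-empty closed subsets with the Hausdorff metric. Subgroups of $\Homeo(X)$ carry the topology of uniform convergence.

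\begin{definition}
A \emph{chain} in $X$ is a subset of $\cK(X)$ that is linearly ordered by inclusion. It is \emph{maximal} if no other chain contains it. Let $\Phi(X)$ be the set of maximal chains.
\end{definition}

This space was introduced by Uspenskij \cite{usp}, who showed that it is a closed subset of $\cK(\cK(X))$. It is therefore a metrizable flow of every subgroup of $\Homeo(X)$. We consider two kinds of subgroups.

\begin{definition}\label{def:adm}
Let $G\leq\Homeo(X)$. The pair $(X,G)$ is called \emph{admissible} in each of the following cases.
\begin{enumerate}
\item[(C)] $X$ is a Cantor set and $G$ has a subgroup $\Gamma$, acting minimally, with two properties. First, every $\Gamma$-invariant probability measure on $X$ is $G$-invariant. Second, whenever $\gamma\in\Gamma$ and $A$ is a clopen set with $A\cap\gamma A=\emptyset$, the group $G$ contains the \emph{transposition} $\tau_{\gamma,A}$, which equals $\gamma$ on $A$, $\gamma^{-1}$ on $\gamma A$ and the identity elsewhere.
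\item[(M)] $X$ is a closed connected smooth manifold of dimension $r\geq2$, and $G$ preserves a probability measure $\lambda$ with a smooth positive density. Moreover, either $G$ contains the time-one maps of all smooth divergence-free vector fields, or $\lambda$ is the Liouville measure of a symplectic form and $G$ contains all Hamiltonian diffeomorphisms.
\end{enumerate}
An \emph{invariant random maximal chain} is a $\Phi(X)$-valued random variable whose law is $G$-invariant.
\end{definition}

Case (C) includes the topological full group of any minimal action on the Cantor set, that is, the group of homeomorphisms that agree locally with elements of $\Gamma$. The action need not be free and $\Gamma$ need not be amenable. It also includes, for every minimal homeomorphism $\varphi$, the group $G_\varphi$ of all homeomorphisms preserving each $\varphi$-invariant measure. Melleray's examples are of this form. In probabilistic language our result reads as follows.

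\begin{theorem}\label{thm:intro}
Let $(X,G)$ be admissible and let $\cC$ be an invariant random maximal chain. There is a random sequence $\xi_1,\xi_2,\dots$ of distinct points, dense in $X$, such that
\[
\cC=\big\{\{\xi_1,\dots,\xi_n\}:n\in\bN\big\}\cup\{X\}\quad\text{almost surely.}
\]
The law of the sequence is, in a unique way, a mixture of measures $\mu_1\otimes\mu_2\otimes\cdots$ in which every $\mu_n$ is an ergodic $G$-invariant probability measure on $X$. Every such mixture occurs.
\end{theorem}

The construction of invariant measures from independent sequences is due to Melleray \cite[Proposition 4.3]{mel}, who also proved their ergodicity for his groups and suggested that there might be no others. Our contribution is the converse. A maximal chain may be ordered like an interval and need have no finite member besides its least one. The main point is that invariance excludes all such behaviour.

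The closest classification result that we know is by Kra and Schmieding \cite{ks}, and it concerns a single random closed set. For the class of deeply transitive actions on the Cantor set they show that an invariant law on $\cK(X)$ is a mixture of the point mass at $X$ and laws of finite iid samples. An older relative is the description of symmetric simple point processes as mixed binomial processes, see \cite{kal}. Finite products of ergodic measures also appear in the classification of invariant random subgroups of certain full groups by Dudko and Medynets \cite{dm}. Our proofs use none of these results.

Section~\ref{sec:main} contains a more precise form of Theorem~\ref{thm:intro}, which describes the topology of the set of invariant laws. Section~\ref{sec:proofs} proves it, assuming that the members of $\cC$ other than $X$ are finite. That fact is established in Section~\ref{sec:exchange} by exchanging many small sets independently of each other. In Section~\ref{sec:appl} we answer Melleray's questions, determine the factor maps between the ergodic systems and deduce the statement on non-amenability. Two pieces of background come first.

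\subsection{Choquet simplices}

For a metrizable $G$-flow $Y$ let $\cM_G(Y)$ be the compact convex set of invariant Borel probability measures, with the topology of weak convergence. Its extreme points are called \emph{ergodic}, and we denote the set of them by $\erg_G(Y)$. A measure $\mu\in\cM_G(Y)$ is ergodic iff every invariant measure bounded by a multiple of $\mu$ is itself a multiple of $\mu$. This holds iff every Borel set that is invariant up to $\mu$-null sets has measure $0$ or $1$.

If $\cM_G(Y)$ is non-empty, it is a Choquet simplex: each of its elements is the barycentre of exactly one probability measure on $\erg_G(Y)$. A simplex whose extreme points form a compact set $E$ is a \emph{Bauer simplex}. It is then affinely homeomorphic to the space $\cM_1(E)$ of all probability measures on $E$. See \cite{phelps} for these facts.

\subsection{Chains and natural orders}\label{sec:natural}

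Let $X$ be a Cantor set. A maximal chain reaches the cells of a finite clopen partition one at a time. Order the cells so that those reached earlier are larger, and extend this order antilexicographically to the Boolean algebra they generate. These orders are compatible, and together they form what is called a \emph{natural order} of the algebra of clopen sets. This defines a $\Homeo(X)$-equivariant homeomorphism from $\Phi(X)$ onto the space of natural orders \cite[Section 8]{kpt}. Melleray's results are stated for natural orders, and we quote them through this identification. The same space is the universal minimal flow of the whole group $\Homeo(X)$ \cite{gw03}.

\section{main results}\label{sec:main}

From now on $(X,G)$ is admissible. Let $D\subseteq X^{\bN}$ be the $G_\delta$ set of injective sequences with dense range. For $x\in D$ put
\[
\Psi(x):=\big\{\{x_1,\dots,x_n\}:n\in\bN\big\}\cup\{X\}.
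\]
The map $\Psi$ is equivariant for the diagonal action of $G$ on $X^{\bN}$.

\begin{lemma}\label{lem:psi}
$\Psi$ is a continuous injection of $D$ into $\Phi(X)$. Its image consists of the maximal chains all of whose members other than $X$ are finite. This image is Borel and $\Psi^{-1}$ is measurable on it.
\end{lemma}

\begin{proof}
Let $F\in\cK(X)$ be comparable with every member of $\Psi(x)$. If $F$ is finite, it equals the initial segment of the same cardinality. Otherwise it contains all initial segments, so $F=X$. Hence $\Psi(x)$ is maximal. Clearly it determines $x$.

Given $x\in D$ and $\varepsilon>0$, choose $n$ such that $\{x_1,\dots,x_n\}$ is $\varepsilon$-dense. Suppose that $y\in D$ is within $\varepsilon$ of $x$ in each of the first $n$ coordinates. Corresponding initial segments of length at most $n$ are then within $\varepsilon$ of each other. All longer ones are within $2\varepsilon$ of $X$, which belongs to both chains. Thus $\Psi$ is continuous.

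Let $c$ be a maximal chain whose members other than $X$ are finite. By maximality the least member is a singleton and consecutive finite members differ by one point. There is no largest finite member, because $X$ is infinite. So the finite members are the initial segments of an injective sequence $x$. The closure of the range of $x$ is comparable with every member of $c$ and therefore belongs to $c$. It is infinite, hence equal to $X$, and $c=\Psi(x)$. The last assertion is the Lusin--Souslin theorem \cite[Theorem 15.1]{kechris}.
\end{proof}

Call a probability measure on a finite or countable power of $X$ \emph{separately invariant} if it is unchanged when an element of $G$ is applied to a single coordinate. Let $\cS$ be the compact convex set of separately invariant probability measures on $X^{\bN}$. For a sequence $\boldsymbol\mu=(\mu_n)_{n\in\bN}$ in $\erg_G(X)$ we will write
\[
\Lambda(\boldsymbol\mu):=\Psi_*\big(\mu_1\otimes\mu_2\otimes\cdots\big).
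\]

\begin{theorem}\label{thm:main}
Every $\nu\in\cS$ is concentrated on $D$, and
\[
\cS\longrightarrow\cM_G(\Phi(X)),\qquad\nu\longmapsto\Psi_*\nu,
\]
is an affine homeomorphism. The map $\boldsymbol\mu\mapsto\Lambda(\boldsymbol\mu)$ is a homeomorphism from $\erg_G(X)^{\bN}$ onto $\erg_G(\Phi(X))$.
\end{theorem}

Theorem~\ref{thm:intro} follows by putting $\xi:=\Psi^{-1}(\cC)$ and decomposing the law of $\cC$ into ergodic measures. The next two corollaries are immediate.

\begin{corollary}\label{cor:number}
The flow $\Phi(X)$ has no invariant probability measure if $X$ has none, and exactly one if $X$ has exactly one. In all other cases it has $2^{\aleph_0}$ ergodic measures.
\end{corollary}

\begin{corollary}\label{cor:bauer}
Suppose that $\cM_G(X)\neq\emptyset$. Then $\cM_G(\Phi(X))$ is a Bauer simplex iff $\cM_G(X)$ is one. In that case it is affinely homeomorphic to $\cM_1(\erg_G(X)^{\bN})$.
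\end{corollary}

\section{proofs}\label{sec:proofs}

The proof has three steps. We pass from chains to sequences, we show that diagonal invariance of an injective sequence implies separate invariance, and we find the extreme points of $\cS$. The \emph{support} of a homeomorphism is the closure of the set of points that it moves.

In case (M) we only need one elementary property of $G$. A \emph{chart} will mean an open set $O\subseteq X$ identified with an open axis-parallel cube in $\bR^r$ in such a way that $\lambda$ becomes Lebesgue measure. In the Hamiltonian case we require Darboux coordinates. In the other case charts are obtained by integrating the density along one coordinate. Every point has arbitrarily small charts around it.

\begin{lemma}\label{lem:slide}
Assume {\rm(M)}. Let $O$ be a chart, $Q\subseteq O$ a closed cube and $v\in\bR^r$. Let $U\subseteq O$ be an open set containing $Q+[0,1]v$. Then some $g\in G$ with support in $U$ satisfies $gx=x+v$ for all $x\in Q$.
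\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with compact support in $U$ that equals $1$ near $Q+[0,1]v$. In the Hamiltonian case the constant field $v$ has a linear Hamiltonian $H$, and we take the time-one map of $\chi H$. In the other case let $\Omega$ be the standard volume form and write $\iota_v\Omega=\mathrm d\alpha$ for an $(r-2)$-form $\alpha$. The field $w$ defined by $\iota_w\Omega=\mathrm d(\chi\alpha)$ is divergence-free, is supported in $U$ and equals $v$ near $Q+[0,1]v$. We take its time-one map.
\end{proof}

In case (M) the orbits of $G$ are therefore open, and $G$ is transitive. So in both cases $G$ acts minimally on an infinite space. This has two consequences. Orbits are infinite, so invariant probability measures have no atoms. Also, finitely many translates of a non-empty open set $V$ cover $X$, so there is $c_V>0$ with
\begin{equation}\label{eq:cV}
\mu(V)\geq c_V\quad\text{for all }\mu\in\cM_G(X).
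\end{equation}

The first step is the following lemma.

\begin{lemma}\label{lem:finite}
Let $\cC$ be an invariant random maximal chain. Almost surely every member of $\cC$ other than $X$ is finite.
\end{lemma}

\begin{proof}
This is the subject of Section~\ref{sec:exchange}.
\end{proof}

For the second step we show that invariance of a measure can be tested away from any finite set.

\begin{lemma}\label{lem:local}
Let $S\subseteq X$ be finite and let $\kappa$ be a probability measure on $X$ with $\kappa(S)=0$. Suppose that $\kappa$ is invariant under every $g\in G$ whose support is disjoint from $S$. Then $\kappa\in\cM_G(X)$. In case {\rm(M)} we have $\kappa=\lambda$.
\end{lemma}

\begin{proof}
(C): Fix $\gamma\in\Gamma$ and put $X_\gamma:=X\setminus(S\cup\gamma^{-1}S)$. A point $x\in X_\gamma$ with $\gamma x\neq x$ has a clopen neighbourhood $A$ such that $A$, $\gamma A$ and $S$ are pairwise disjoint. Invariance under $\tau_{\gamma,A}$ gives $\kappa(\gamma B)=\kappa(B)$ for all Borel sets $B\subseteq A$. Countably many such neighbourhoods cover the points of $X_\gamma$ moved by $\gamma$, and the identity is trivial for sets of fixed points. Hence
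\begin{equation}\label{eq:partial}
\kappa(\gamma B)=\kappa(B)\quad\text{for every Borel set }B\subseteq X_\gamma.
\end{equation}
If $x\notin S$ were an atom, then by \eqref{eq:partial} all points of the infinite set $\Gamma x\setminus S$ would be atoms of the same mass. So $\kappa$ has no atoms. Since $X\setminus X_\gamma$ is finite, \eqref{eq:partial} now holds for all Borel sets. Thus $\kappa$ is $\Gamma$-invariant, and hence $G$-invariant.

(M): Let $O$ be a chart disjoint from $S$. By Lemma~\ref{lem:slide} and convexity of $O$, the measure $\kappa$ gives equal mass to any two half-open axis-parallel cubes of the same size whose closures lie in $O$. So $\kappa$ is a constant multiple of $\lambda$ on $O$. The set $X\setminus S$ is connected because $r\geq2$, so the constant does not depend on $O$. As $\kappa(S)=0$, it equals $1$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\nu$ be a probability measure on a finite or countable power of $X$ that is invariant under the diagonal action and concentrated on injective sequences. Then $\nu$ is separately invariant.
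\end{lemma}

\begin{proof}
By passing to marginals and renumbering, it suffices to treat the first coordinate of $X^n$, $n\geq2$. Let $\kappa_y$ be the conditional law of the first coordinate given that the others equal $y\in X^{n-1}$. Let $S_y$ be the set of entries of $y$. Then $\kappa_y(S_y)=0$ for almost every $y$.

Fix a countable base $\cU$ of $X$ that is closed under finite unions. For $U\in\cU$ let $G_U$ be the group of elements of $G$ with support in $U$. If $g\in G_U$, then for all Borel sets $A\subseteq X$ and $B\subseteq(X\setminus U)^{n-1}$,
\[
\nu(gA\times B)=\nu(gA\times gB)=\nu(A\times B).
\]
So $\kappa_y$ is $g$-invariant for almost every $y$ with $S_y\cap U=\emptyset$. The group $G_U$ is separable and the stabilizer of a measure is closed. Hence, outside a single null set of $y$, the measure $\kappa_y$ is $G_U$-invariant for every $U\in\cU$ disjoint from $S_y$.

Each compact set disjoint from $S_y$ lies in such a $U$. Lemma~\ref{lem:local} therefore gives $\kappa_y\in\cM_G(X)$ for almost every $y$. Integrating over $y$ shows that $\nu(gA\times B)=\nu(A\times B)$ for all $g\in G$ and all Borel sets $A\subseteq X$, $B\subseteq X^{n-1}$.
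\end{proof}

The third step is a standard argument about product actions, which we include for completeness.

\begin{lemma}\label{lem:extreme}
Every $\nu\in\cS$ is diagonally invariant and concentrated on $D$. The extreme points of $\cS$ are exactly the products $\bigotimes_n\mu_n$ with all $\mu_n\in\erg_G(X)$.
\end{lemma}

\begin{proof}
Let $\xi$ have law $\nu\in\cS$. Diagonal invariance holds for each finite-dimensional marginal, and hence for $\nu$. Since $G$ is separable, the conditional law of $\xi_n$ given $\xi_1,\dots,\xi_{n-1}$ belongs to $\cM_G(X)$ almost surely. It has no atoms, so $\xi$ is almost surely injective. By \eqref{eq:cV}, the first $n$ terms all avoid a non-empty open set $V$ with probability at most $(1-c_V)^n$. Letting $V$ run through a countable base gives $\nu(D)=1$.

Write $\mu_n$ for the law of $\xi_n$. We first observe:
\begin{enumerate}
\item[($\star$)] If all $\mu_n$ are ergodic, then $\nu=\bigotimes_n\mu_n$.
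\end{enumerate}
Indeed, let $E$ be an event determined by $\xi_1,\dots,\xi_{n-1}$. The measure $A\mapsto\bP(E,\ \xi_n\in A)$ is invariant and bounded by $\mu_n$, so it equals $\bP(E)\mu_n$.

Suppose that $\nu$ is extreme. Let $\mu'\in\cM_G(X)$ be bounded by a multiple of $\mu_n$, with density $f$. Then $f\circ g=f$ holds $\mu_n$-almost everywhere for each $g\in G$. So the measure $f(x_n)\,\nu(\mathrm dx)$ lies in $\cS$ and is bounded by a multiple of $\nu$. By extremality it equals $\nu$, whence $\mu'=\mu_n$. Thus all $\mu_n$ are ergodic and ($\star$) applies.

Conversely, suppose that a product of ergodic measures $\mu_n$ is the midpoint of $\nu',\nu''\in\cS$. Then $\nu'$ and $\nu''$ also have the marginals $\mu_n$, so they coincide by ($\star$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:extreme} and equivariance, $\Psi_*$ is a well-defined affine map from $\cS$ to $\cM_G(\Phi(X))$. It is injective by Lemma~\ref{lem:psi}. Suppose that $\nu_k\to\nu$ in $\cS$. All these measures are concentrated on $D$, so by the portmanteau theorem they also converge weakly as measures on $D$. Since $\Psi$ is continuous on $D$, we get $\Psi_*\nu_k\to\Psi_*\nu$.

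To prove surjectivity, let $\cC$ be an invariant random maximal chain. By Lemmas~\ref{lem:finite} and~\ref{lem:psi}, the random sequence $\xi:=\Psi^{-1}(\cC)$ is defined almost surely. It is injective and its law is diagonally invariant. By Lemma~\ref{lem:separate} this law belongs to $\cS$.

So $\Psi_*$ is a continuous affine bijection between compact metrizable convex sets. It is therefore a homeomorphism, and it matches their extreme points. The map $\boldsymbol\mu\mapsto\bigotimes_n\mu_n$ is continuous, and so is its inverse, which takes marginals. The last assertion now follows from Lemma~\ref{lem:extreme}.
\end{proof}

\section{exchanging small sets}\label{sec:exchange}

It remains to prove Lemma~\ref{lem:finite}. The idea is to pair small pieces of a set $A$ with pieces of a set $B$, in such a way that each pair can be exchanged without disturbing the others. Whenever an invariant chain reaches a new pair, it is as likely to arrive on the side of $B$ as on the side of $A$. So it cannot collect many points of $A$ before it meets $B$.

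\begin{definition}\label{def:exchange}
An \emph{exchange system} is a finite family $(W_j^+,W_j^-)_{j\in J}$ of pairs of closed subsets of $X$ with the following property. For every $j\in J$ there is $g_j\in G$ with $g_jW_j^{\pm}=W_j^{\mp}$ and $g_jW_i^{\pm}=W_i^{\pm}$ for all $i\neq j$.

Let $A,B\subseteq X$ be closed and let $m\in\bN$. We write $A\prec_m B$ if for every $\delta>0$ there are $m$ exchange systems whose sets $W_j^+$ have diameter less than $\delta$ and together cover $A$, and whose sets $W_j^-$ all lie in $B$.
\end{definition}

\begin{proposition}\label{prop:tail}
Let $\cC$ be an invariant random maximal chain and let $A\prec_m B$. Then for every $k\in\bN$,
\[
\bP\big(\text{some }F\in\cC\text{ has }F\cap B=\emptyset\text{ and }|F\cap A|\geq mk\big)\leq m2^{-k}.
\]
In particular, almost surely every member of $\cC$ that is disjoint from $B$ has finite intersection with $A$.
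\end{proposition}

\begin{proof}
Each event below says that $\cC$ meets a certain $\sigma$-compact subset of $\cK(X)$, and is therefore measurable.

Fix an exchange system. Define the \emph{trace} of $F\in\cK(X)$ by
\[
t(F):=\big\{(j,s)\in J\times\{+,-\}:F\cap W_j^s\neq\emptyset\big\}.
\]
For $\sigma\in\{+,-\}^J$ let $E_\sigma$ be the set of $c\in\Phi(X)$ having a member $F$ such that
\begin{equation}\label{eq:witness}
|t(F)|\geq k\quad\text{and}\quad t(F)\subseteq\{(j,\sigma_j):j\in J\}.
\end{equation}
Write $E_+$ for this set when all signs are $+$. The product of the $g_j$ with $\sigma_j=-$ maps $E_+$ onto $E_\sigma$. So all the events $\{\cC\in E_\sigma\}$ have the same probability.

We claim that a given chain $c$ lies in $E_\sigma$ for at most $2^{|J|-k}$ choices of $\sigma$. The traces of its members are nested subsets of a finite set. If none has $k$ or more elements, there is nothing to prove. Otherwise let $t$ be the smallest one that does. Any $F\in c$ satisfying \eqref{eq:witness} has $t\subseteq t(F)$. Thus $c\in E_\sigma$ forces $t\subseteq\{(j,\sigma_j):j\in J\}$, which prescribes at least $k$ coordinates of $\sigma$. This proves the claim, and hence
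\begin{equation}\label{eq:coin}
\bP(\cC\in E_+)=2^{-|J|}\,\bE\big[\#\{\sigma:\cC\in E_\sigma\}\big]\leq2^{-k}.
\end{equation}

Now fix $\delta>0$ and take $m$ systems as in Definition~\ref{def:exchange}. Suppose that $F\in\cC$ is disjoint from $B$ and contains $mk$ points of $A$ at mutual distances at least $\delta$. One of the systems covers at least $k$ of these points by its sets $W_j^+$, and no such set contains two of them. Since $F$ meets none of the sets $W_j^-$, we have $\cC\in E_+$ for that system. By \eqref{eq:coin}, such an $F$ exists with probability at most $m2^{-k}$. These events increase to the one in the statement as $\delta\downarrow0$.
\end{proof}

On the Cantor set, transpositions provide exchange systems directly. On a manifold we move small cubes through the corridors of a sparse grid.

\begin{lemma}\label{lem:cubes}
Assume {\rm(M)}. Let $A$ and $B$ be disjoint closed axis-parallel cubes in a chart $O$, with $A$ strictly smaller than $B$. Then $A\prec_{4^r}B$.
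\end{lemma}

\begin{proof}
For $h>0$ and $z\in\bZ^r$ put $Q_z:=h(z+[0,1]^r)$. The cubes $Q_z$ and $Q_{z'}$ are disjoint if $\|z-z'\|_\infty\geq2$. Given $\delta>0$, choose $h$ so small that:
\begin{enumerate}
\item[(i)] the cubes $Q_z$ have diameter less than $\delta$, and none meets both $A$ and $B$;
\item[(ii)] the smallest axis-parallel box containing $A\cup B$, enlarged by $4h$ on every side, lies in $O$;
\item[(iii)] in each coset of $4\bZ^r$ there are more $z$ with $Q_z\subseteq B$ than with $Q_z\cap A\neq\emptyset$.
\end{enumerate}
We construct one exchange system for each coset $L=a+4\bZ^r$. Its sets $W_j^+$ are the cubes $Q_z$, $z\in L$, that meet $A$. Its sets $W_j^-$ are distinct cubes $Q_z\subseteq B$ with $z\in L$. Call the indices of all these cubes \emph{occupied}. By (iii) we can make these choices and still have a vacant $z^*\in L$ with $Q_{z^*}\subseteq B$.

Let $z\neq z'$ be two of the indices just mentioned, and let $e_1$ be the first unit vector. Join $z$ to $z'$ by the following nearest-neighbour path in $\bZ^r$. Go from $z$ to $z+2e_1$. Change the second coordinate to $z_2+2$. Change the first coordinate to $z_1'+2$. Keeping the first coordinate fixed, go by a shortest path to $z'+2e_1$. Finally go to $z'$.

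Every vertex $u$ of this path other than $z$, $z+e_1$, $z'+e_1$ and $z'$ satisfies $u_i\equiv a_i+2\pmod4$ for $i=1$ or $i=2$. Consequently every vertex of the path has sup-distance at least $2$ from $L\setminus\{z,z'\}$. By (ii) the corresponding cubes lie in $O$. In one step a cube sweeps out the union of two consecutive cubes of the path. Applying Lemma~\ref{lem:slide} to each step, we obtain an element of $G$ that maps $Q_z$ onto $Q_{z'}$ and fixes the cubes at all the other indices under consideration pointwise.

To exchange the cubes at two occupied indices $z$ and $z'$, compose the moves $z\to z^*$, $z'\to z$ and $z^*\to z'$. This gives the elements $g_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
(C): Let $A,B$ be disjoint clopen sets with $\gamma A\subseteq B$ for some $\gamma\in\Gamma$. Partition $A$ into clopen sets $W_j^+$ of small diameter and put $W_j^-:=\gamma W_j^+$. The transpositions $\tau_{\gamma,W_j^+}$ show that this is an exchange system, so $A\prec_1B$. There are only countably many clopen sets. Almost surely, then, the last assertion of Proposition~\ref{prop:tail} holds for all such pairs at once.

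On this event let $F\in\cC$, $F\neq X$, and choose a non-empty clopen set $B$ disjoint from $F$. For $x\in F$, minimality gives $\gamma\in\Gamma$ with $\gamma x\in B$. Choose a clopen neighbourhood $A$ of $x$ with $A\cap B=\emptyset$ and $\gamma A\subseteq B$. Then $F\cap A$ is finite. Since $F$ is compact, it is finite.

(M): Cover $X$ by finitely many charts. Almost surely the last assertion of Proposition~\ref{prop:tail} holds for all pairs of cubes as in Lemma~\ref{lem:cubes} that have rational vertices in one of these charts.

On this event let $F\in\cC$ be infinite. Let $x$ be an accumulation point of $F$ and let $O$ be one of the chosen charts containing $x$. Suppose that $O\not\subseteq F$. Choose a rational closed cube $B\subseteq O\setminus F$, and a smaller one $A\subseteq O\setminus B$ with $x$ in its interior. Then $F$ is disjoint from $B$ and $F\cap A$ is infinite, a contradiction. Hence $O\subseteq F$. So the set of accumulation points of $F$ is open. It is also closed and non-empty, and $X$ is connected. Thus $F=X$.
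\end{proof}

\section{applications}\label{sec:appl}

\subsection{Melleray's groups}

Fix $d\geq2$. Consider the finite Boolean algebras with $d$ probability measures, each taking positive rational values on the non-zero elements. Their Fra\"iss\'e limit is the clopen algebra of a Cantor set $X$ with measures $\mu_1,\dots,\mu_d$. Let $G_d$ be its automorphism group. We use the following result, whose second part rests on the homogeneous dual Ramsey theorem of Hubi\v cka, Kone\v cn\'y, Soki\'c and Todor\v cevi\'c \cite{hkst}.

\begin{theorem*}[{Melleray \cite[Proposition 2.1 and Theorem 4.2]{mel}}]
There is a minimal homeomorphism $\varphi$ of $X$ whose ergodic invariant measures are exactly the distinct measures $\mu_1,\dots,\mu_d$, and $G_d=G_\varphi$. The universal minimal flow of $G_d$ is the space of natural orders of the clopen algebra.
\end{theorem*}

So $(X,G_d)$ is admissible with $\Gamma=\langle\varphi\rangle$, and by Section~\ref{sec:natural} the universal minimal flow is $\Phi(X)$. For $s\in\{1,\dots,d\}^{\bN}$ write $\Lambda_s:=\Lambda(\mu_{s(1)},\mu_{s(2)},\dots)$. These are the measures of \cite[Proposition 4.3]{mel}. After that proposition Melleray asks whether they are all the ergodic measures, and in his introduction he asks whether the simplices for different $d$ are affinely homeomorphic. Both answers are positive.

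\begin{corollary}\label{cor:mel}
The ergodic invariant measures of the universal minimal flow of $G_d$ are exactly the $\Lambda_s$. The map
\[
\cM_1\big(\{1,\dots,d\}^{\bN}\big)\longrightarrow\cM_{G_d}(\Phi(X)),\qquad p\longmapsto\int\Lambda_s\,p(\mathrm ds),
\]
is an affine homeomorphism. Hence for every $d\geq2$ the invariant measures form the Bauer simplex whose extreme points are a Cantor set.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:bauer} with $\erg_{G_d}(X)=\{\mu_1,\dots,\mu_d\}$.
\end{proof}

The Ramsey theorem enters only in identifying $\Phi(X)$ as the universal minimal flow. The classification of the invariant measures on $\Phi(X)$ does not depend on it.

\subsection{Factor maps between the ergodic systems}

Return to an arbitrary admissible pair. A \emph{factor map} between two invariant measures on $\Phi(X)$ is a Borel map that sends the first to the second and commutes almost everywhere with each $g\in G$. An \emph{isomorphism} is a factor map that is invertible up to null sets. The next corollary says that a factor map can only discard points of the underlying sequence and reorder the rest.

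\begin{corollary}\label{cor:rigid}
Let $\boldsymbol\mu,\boldsymbol\mu'\in\erg_G(X)^{\bN}$. Up to null sets, the factor maps from $\Lambda(\boldsymbol\mu)$ to $\Lambda(\boldsymbol\mu')$ are exactly the maps
\[
\Psi(x_1,x_2,\dots)\longmapsto\Psi(x_{\pi(1)},x_{\pi(2)},\dots),
\]
where $\pi:\bN\to\bN$ is injective and $\mu'_k=\mu_{\pi(k)}$ for all $k$. The two systems are isomorphic iff $\boldsymbol\mu'$ is a rearrangement of $\boldsymbol\mu$.
\end{corollary}

\begin{proof}
The displayed maps are clearly factor maps. Conversely, let $T$ be a factor map and let $\xi$ have law $\bigotimes_n\mu_n$. Fix $k$ and let $\eta$ be the $k$-th term of $\Psi^{-1}T\Psi(\xi)$. Each event $\{\eta=\xi_n\}$ is invariant up to null sets. It has probability $0$ or $1$, because $\Lambda(\boldsymbol\mu)$ is ergodic.

Suppose that all these probabilities are $0$. Then Lemma~\ref{lem:separate} applies to the law of $(\eta,\xi_1,\xi_2,\dots)$, so $(g\eta,\xi)$ has the same law as $(\eta,\xi)$ for every $g\in G$. As $\eta$ is a function of $\xi$, this gives $g\eta=\eta$ almost surely. The law of $\eta$ has full support by \eqref{eq:cV}, so every $g\in G$ is the identity, which is absurd.

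Hence $\eta=\xi_{\pi(k)}$ almost surely for some $\pi(k)$. The map $\pi$ is injective since sequences in $D$ are injective, and comparing laws gives $\mu'_k=\mu_{\pi(k)}$. If $n$ is not in the range of $\pi$, then $\xi_n$ is non-constant and independent of $T\Psi(\xi)$. So $T$ is invertible exactly when $\pi$ is onto.
\end{proof}

Thus the continuum of ergodic measures in Corollary~\ref{cor:mel} splits into only countably many isomorphism classes. A complete invariant of $\Lambda_s$ is the vector of multiplicities $(|s^{-1}(1)|,\dots,|s^{-1}(d)|)$.

\subsection{Volume-preserving homeomorphisms}

The groups $G_\varphi$ are amenable \cite[Proposition 5.8]{im}. So is the compact group of length-preserving homeomorphisms of the circle. In higher dimensions our theorem gives the opposite conclusion. The flow that we use, consisting of chains of connected sets, was studied for homeomorphism groups of manifolds by Gutman \cite{gutman}.

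\begin{corollary}\label{cor:nonamenable}
In case {\rm(M)} the only invariant probability measure on $\Phi(X)$ is $\Lambda(\lambda,\lambda,\dots)$, and $G$ is not amenable in the uniform topology. This applies in particular to the group of all volume-preserving homeomorphisms of a closed connected manifold of dimension at least two. It also applies to the uniform closure of the Hamiltonian group of a closed connected symplectic manifold of positive dimension.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:local} with $S=\emptyset$ gives $\cM_G(X)=\{\lambda\}$, so the first claim follows from Theorem~\ref{thm:main}.

Let $\Phi_c\subseteq\Phi(X)$ consist of the maximal chains all of whose members are connected. This set is invariant. It is closed because the connected sets form a closed subset of $\cK(X)$. To see that it is non-empty, fix a Riemannian metric and let $B_t$, $t\geq0$, be the closed balls about one point. They form a chain of connected sets containing $X$. Suppose that $F\in\cK(X)\setminus\{X\}$ is comparable with all of them, and put $t:=\sup\{u:B_u\subseteq F\}$. Then $B_t\subseteq F$ because $F$ is closed, and $F\subseteq B_u$ for all $u>t$. So $F=B_t$, and the chain is maximal.

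Every chain in $\Psi(D)$ has a member with exactly two points. Hence $\Lambda(\lambda,\lambda,\dots)$ gives mass zero to $\Phi_c$, and the flow $\Phi_c$ has no invariant probability measure.
\end{proof}

\subsection{Outlook}

Melleray \cite{mel} also asks whether an arbitrary amenable Polish group with metrizable universal minimal flow has either one or continuum many ergodic measures on that flow. Corollary~\ref{cor:number} gives this dichotomy when $(X,G)$ is admissible and the flow is $\Phi(X)$. We make no claim about other groups. Our results also do not settle the unique ergodicity problem for automorphism groups of $\omega$-categorical structures.

Proposition~\ref{prop:tail} uses neither maximality of the chain nor admissibility of the pair, only a supply of exchange systems. It would be interesting to apply it to other spaces, such as Menger compacta or the Hilbert cube. For the latter a different construction is needed, since the number of systems in Lemma~\ref{lem:cubes} grows with the dimension.

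\end{document}
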